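\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\fix}{Fix}

\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}{\overline}\newcommand{\sm}{\setminus}
\newcommand{\til}{\tilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\newtheorem{corollarymain}[theoremain]{Corollary}

\title{Realizing rotation numbers by limits of monotone orbits}
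\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Handel proved that the rotation set of an annulus homeomorphism is closed, and
that its elements, apart from a discrete set, are realized by compact invariant
sets. Koropecki extended this to invariant annular continua. We give a short
proof of Koropecki's theorem, which also shows that there are no exceptional
values. The new step is that a Hausdorff limit of topologically monotone
periodic orbits, whose rotation numbers converge, has a single rotation number.
This follows from Hopf's theorem on the horizontal chords of a plane curve. The
monotone orbits come from an argument of Boyland, which we give in full and
carry out inside the continuum.
\end{abstract}

\maketitle

All orbits of an orientation-preserving circle homeomorphism turn at the same
average speed, Poincar\'e's rotation number. On the annulus
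$\A=\T^1\times[0,1]$ the speed depends on the orbit. Let $f\colon\A\to\A$ be a
homeomorphism isotopic to the identity and $F$ a lift to
$\cA=\R\times[0,1]$. The \emph{rotation number} of $x\in\A$ is
$$\rho(F,x)=\lim_{n\to\infty}\frac{\pr_1(F^n(\til x)-\til x)}{n},$$
when the limit exists, where $\til x$ is any lift of $x$. The \emph{rotation
set} $\rho(F,K)$ of a compact invariant set $K$ consists of the rotation numbers
of its points. We call $x$ a \emph{$(p,q)$-point}, and its orbit a
\emph{$(p,q)$-orbit}, if $F^q(\til x)=\til x+(p,0)$.

For area-preserving twist maps, each rotation number is realized by a compact
invariant set \cite{Mat82}, and such a set can be obtained as a limit of
well-ordered periodic orbits \cite{Kat82}. For an arbitrary $f$, Handel
\cite{Han90} proved that $\rho(F,\A)$ is closed, that its elements are realized
by invariant measures, and that all but a discrete set of them are realized by
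compact invariant sets. Koropecki \cite[Theorem A]{Kor17} proved the same for an
invariant \emph{essential annular continuum}: a continuum $K\subset\inter\A$
whose complement has exactly two components, each containing one boundary
circle. Neither author decided whether exceptional values occur. They were ruled
out for area-preserving diffeomorphisms by Le Calvez \cite{LC04}, and for
area-preserving homeomorphisms by Conejeros and Tal \cite{CT19}, who record the
general question as open.

We prove Koropecki's theorem in the following stronger form.

\begin{theoremain}\label{th:main}
Let $f\colon\A\to\A$ be a homeomorphism isotopic to the identity, $F$ a lift of
$f$, and $K\subset\inter\A$ an invariant essential annular continuum. Then:
\begin{itemize}
\item[(1)] $\rho(F,K)$ is closed.
\item[(2)] Each $\alpha\in\rho(F,K)$ is the rotation number of almost every
point for some ergodic measure supported in $K$.
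\item[(3)] For \emph{every} $\alpha\in\rho(F,K)$ there is a nonempty compact
invariant set $Q_\alpha\subset K$ all of whose points have rotation number
$\alpha$. If $\alpha=p/q$, one may take $Q_\alpha$ to be a $(p,q)$-orbit.
\end{itemize}
\end{theoremain}

The proofs in \cite{Han90,Kor17} analyze the linking of periodic orbits to
produce a pseudo-Anosov map with $\alpha$ in the interior of its rotation set.
They then build an invariant set from a Markov partition and transfer it to $f$
by global shadowing. In \cite{Kor17} the shadowing theory is further refined, and
combined with prime ends, to place the resulting set in $K$.

None of these steps is needed here. We return instead to the scheme used for
twist maps. Following Boyland \cite{Boy92}, call a periodic orbit
\emph{monotone} if, relative to this orbit, $f$ is isotopic to a conjugate of a
rigid rotation. The irrational case of Theorem \ref{th:main} rests on the next
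statement, whose proof takes about a page.

\begin{theoremain}\label{th:limit}
Let $X_i\subset\inter\A$ be monotone periodic orbits of $f$ whose rotation
numbers converge to $\alpha$, and suppose that $X_i\to Q$ in the Hausdorff
topology. Then every point of $Q$ has rotation number $\alpha$, and the limit
defining it is uniform on $Q$.
\end{theoremain}

A homeomorphism of $\A$ isotopic to the identity extends to a larger annulus, in
which $\A$ is an essential annular continuum. So Handel's question is answered as
well.

\begin{corollarymain}
The conclusions of Theorem \ref{th:main} hold for $K=\A$.
\end{corollarymain}

The second theorem of \cite{Kor17}, on circloids, is a separate result which we
neither use nor reprove. Together with Theorem \ref{th:main}, it shows that on an
invariant circloid every number between the extreme rotation numbers is realized
by a compact invariant set.

The closest earlier work is Boyland's theorem \cite{Boy92} that a $(p,q)$-orbit
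forces a monotone one, and Le Calvez's use of unlinked invariant sets for
diffeomorphisms \cite{LC04}. We need Boyland's theorem inside $K$, and we prove it
in that form in Section \ref{sec:periodic}. The strategy there is his (see also
\cite{Par05}); what we add is the observation that the argument never leaves $K$.
Taking limits of $\omega$-limit sets and of periodic orbits is also the first step
in \cite{Han90}. We have not found Theorem \ref{th:limit}, or this use of chords,
in the literature. Apart from basic surface topology, ergodic theory and the fixed
point index, we rely only on the two results stated in Section \ref{sec:dyn}:
Franks' lemma on disk chains, and the Nielsen--Thurston classification with the
standard properties of pseudo-Anosov maps.

\section{Topological definitions and a lemma on chords}\label{sec:top}

Let $\pi\colon\cA\to\A$ be the covering map and $T(x,y)=(x+1,y)$. We write
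$\cK=\pi^{-1}(K)$, $\cX=\pi^{-1}(X)$, and so on. Collapsing the boundary circles
of $\A$ to points $\pm\infty$ gives a sphere $\Sp^2$, on which $f$ induces a
homeomorphism, still denoted by $f$. If $K$ is an essential annular continuum,
then $\Sp^2\sm K$ consists of two open disks $U_\pm\ni\pm\infty$, and $K$ has a
basis of neighborhoods which are essential open annuli.

For a nonempty finite set $X\subset\inter\A$, put $X^*=X\cup\{\pm\infty\}$. A
\emph{path rel $X$} is a path in $\Sp^2$ which meets $X^*$ at most at its
endpoints. Homotopies of such paths are taken within this class and with fixed
endpoints. We use the same terms in $\inter\cA$, with $\cX$ in place of $X^*$.

Give $\Sp^2\sm X^*$ a complete hyperbolic metric of finite area, so that its
universal cover is $\HH^2$. A path ending in $X^*$ lifts to a path ending at an
ideal point, called a \emph{cusp}. Two paths are homotopic exactly when they have
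lifts with the same endpoints. A lift of a homeomorphism preserving $X^*$
permutes the cusps, and this permutation does not change during an isotopy rel
$X^*$. We will use two consequences.
\begin{itemize}
\item[(H1)] If an open disk meets $X^*$ in a single point $a$, then any two paths
rel $X$ in this disk from a given point $x\ne a$ to $a$ are homotopic.
\item[(H2)] A path rel $\cX$ joining two distinct points of $\cX$ is homotopic to
a unique geodesic of the lifted metric. If two such paths are disjoint, endpoints
included, then so are their geodesics.
\end{itemize}
For the last assertion, note that crossing geodesics have lifts to $\HH^2$ with
linked endpoints, and any two paths with those endpoints must meet.

A number $t>0$ is a \emph{chord} of a set $\sigma\subset\C$ if
$\sigma\cap(\sigma+t)\neq\emptyset$.

\begin{lemma}[Hopf \cite{Hop37}]\label{lem:hopf}
Let $\sigma$ be the image of a path $[0,1]\to\C$. If $a,b>0$ are not chords of
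$\sigma$, then neither is $a+b$.
\end{lemma}
\begin{proof}
This is clear if $\sigma$ lies in a horizontal line. Otherwise, let $B$ be the
smallest closed horizontal strip containing $\sigma$. Some arc
$\gamma\subset\sigma$ joins the two edges of $B$ and divides $B$ into a left and
a right part. The connected sets $\sigma-a$ and $\sigma+b$ lie in $B$ and miss
$\gamma$. The first has a point to the left of all of $\sigma$, and the second
has a point to the right of all of $\sigma$. So they lie in different parts, and
are disjoint.
\end{proof}

\section{Dynamical definitions and classical results}\label{sec:dyn}

\subsection{Rotation intervals}
The rotation number of an invariant probability measure is the integral of the
displacement $x\mapsto\pr_1(F(\til x)-\til x)$. If the measure is ergodic, this
is the rotation number of almost every point. For a nonempty compact invariant
set $Y$, the \emph{rotation interval} $\ol\rho(F,Y)$ is the set of rotation
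numbers of the invariant probability measures on $Y$. The following facts come
from weak compactness and the ergodic decomposition (see \cite{MZ89}).
\begin{itemize}
\item[(R1)] $\ol\rho(F,Y)$ is a compact interval whose endpoints are attained by
ergodic measures, and $\ol\rho(T^{-p}F^q,Y)=q\,\ol\rho(F,Y)-p$.
\item[(R2)] The distance from $\pr_1(F^n(\til x)-\til x)/n$ to $\ol\rho(F,Y)$
tends to $0$ uniformly for $x\in Y$.
\item[(R3)] If $\rho(F,x)$ exists, it belongs to $\ol\rho(F,\omega_f(x))$.
\item[(R4)] If $Y_n\to Y$ in the Hausdorff topology,
$\alpha_n\in\ol\rho(F,Y_n)$ and $\alpha_n\to\alpha$, then
$\alpha\in\ol\rho(F,Y)$.
\end{itemize}

\subsection{Disk chains}
Let $G$ be a homeomorphism of the plane. A set $D$ is \emph{free} if
$G(D)\cap D=\emptyset$. A \emph{disk chain} is a sequence $D_0,\dots,D_m$,
$m\geq1$, of free open disks, any two of which are equal or disjoint, such that
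for each $i<m$ some point $z_i\in D_i$ has a positive iterate in $D_{i+1}$. The
chain is \emph{periodic} if $D_m=D_0$.

\begin{theorem}[{Franks \cite[Proposition 1.3]{Fra88a}}]\label{th:franks}
An orientation-preserving homeomorphism of the plane with a periodic disk chain
has a fixed point. If its fixed points are isolated, one of them has positive
index.
\end{theorem}

The next lemma is the usual way of producing chains, as in \cite{Fra88a}. Its
disks are small metric balls in $\cA$. If some of them are half-disks at the
boundary, then deleting the boundary leaves a periodic disk chain in the plane
$\inter\cA$.

\begin{lemma}\label{lem:chain}
Let $g\colon\A\to\A$ be a homeomorphism isotopic to the identity, $G$ a lift, and
$Y\subset K$ compact invariant sets. Assume that whenever open sets $U,V$ both
meet $Y$, some point of $K\cap U$ has a positive iterate in $V$. Assume also that
either
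\begin{itemize}
\item[(i)] $0$ is in the interior of $\ol\rho(G,Y)$, or
\item[(ii)] $0$ is an endpoint of $\ol\rho(G,Y)$ and $G$ has no fixed point in
$\pi^{-1}(Y)$.
\end{itemize}
Then $G$ has periodic disk chains with arbitrarily small disks and with all
$z_i\in\cK$.
\end{lemma}
\begin{proof}
In each case we choose one or two small free disks with disjoint projections, and
form chains from their translates, with all $z_i\in\cK$. Call $k\in\Z$ a
\emph{return} of such a disk $D$ if a chain leads from $D$ to $T^k(D)$. A sum of
returns is a return. So it is enough to find the return $0$, or returns of both
signs.

(i) By (R1) there are recurrent points $a_+,a_-\in Y$ with positive and negative
rotation number. Take small free disks $D_\pm$ centered at lifts of $a_\pm$. Then
$D_+$ has a positive return and $D_-$ has a negative one. By hypothesis there are
chains from $D_+$ to a translate of $D_-$, and from $D_-$ to a translate of
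$D_+$. Inserting many negative returns of $D_-$ between them gives a negative
return of $D_+$.

(ii) Take an ergodic measure $\mu$ on $Y$ with rotation number $0$, and a small
free disk $D$ centered above a point of its support. A typical orbit visits
$\pi(D)$ with frequency $\mu(\pi(D))>0$. If all returns of $D$ were at least $1$,
the rotation number of this orbit would be at least $\mu(\pi(D))$. Likewise they
cannot all be at most $-1$.
\end{proof}

\subsection{Monotone and pseudo-Anosov orbits}
From now on $p$ and $q$ are coprime and $q\geq1$, so a $(p,q)$-orbit has exactly
$q$ points. We consider orientation-preserving homeomorphisms $g$ of $\Sp^2$
fixing $\pm\infty$, with a chosen lift to $\inter\cA$. Isotopies carry the lift
along. The \emph{index} of a $(p,q)$-point is its fixed point index for $g^q$.

Periodic orbits $X$ of $g$ and $X'$ of $g'$, both in $\inter\A$, have the same
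\emph{braid type} if there is an orientation-preserving homeomorphism $h$ of
$\Sp^2$, fixing $\pm\infty$, such that $h(X)=X'$ and $hgh^{-1}$ is isotopic to
$g'$ rel $(X')^*$. A $(p,q)$-orbit is \emph{monotone} if it has the braid type of
an orbit of the rotation $z\mapsto z+p/q$ of $\C/\Z\simeq\inter\A$.

\begin{theorem}[Nielsen--Thurston \cite{Thu88,FLP12,FM12}]\label{th:NT}
If $X\subset\inter\A$ is a periodic orbit of $g$, then $g$ is isotopic rel $X^*$
to a map which
\begin{itemize}
\item[(a)] has finite order and is conformal for some complex structure on
$\Sp^2$; or
\item[(b)] permutes a nonempty finite family of disjoint simple closed curves in
$\Sp^2\sm X^*$, each having at least two points of $X^*$ on each side; or
\item[(c)] is pseudo-Anosov relative to $X^*$.
\end{itemize}
\end{theorem}

In case (c) we call the pseudo-Anosov map $\phi$ a \emph{model} of $X$. Replacing
$\pm\infty$ by circles of directions, we may also regard $\phi$ as a
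homeomorphism of a closed annulus. If $X$ has period $q$, then $\phi$ has the
following standard properties \cite{FLP12,Han85,Boy94}.
\begin{itemize}
\item[(P1)] $\phi^q$ is topologically mixing and has finitely many fixed points
in $\Sp^2$.
\item[(P2)] The numbers $k(x)$ of prongs of an invariant foliation satisfy
$\sum_x(2-k(x))=4$, and $k(x)=1$ occurs only on $X^*$. A fixed point with one
prong has index $0$.
\item[(P3)] No path rel $X$ joining two distinct fixed points of $\phi^q$ is
homotopic to its image under $\phi^q$.
\end{itemize}
Property (P3) holds because the infimum of the transverse measure over the
homotopy class of the path is positive for one of the two foliations, and
$\phi^q$ multiplies it by a factor different from $1$.

\section{Realizing rational numbers by monotone orbits}\label{sec:periodic}

In this section $f$, $F$ and $K$ are as in Theorem \ref{th:main}. We first find a
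periodic orbit in $K$. The following is a variant of results in
\cite{Fra88b,Kor17}. Its proof uses Brown's covering trick \cite{Bro77} in place
of prime ends.

\begin{proposition}\label{pro:periodic}
Let $x_n\in K$, and suppose that $\omega_f(x_n)\to Y$ in the Hausdorff topology.
If $p/q\in\ol\rho(F,Y)$, then $K$ contains a $(p,q)$-orbit.
\end{proposition}
\begin{proof}
Put $g=f^q$ and $G=T^{-p}F^q$, and suppose that $G$ has no fixed point in $\cK$.
Passing to a subsequence, assume $\omega_g(x_n)\to Y'$. Then
$Y=\bigcup_{i<q}f^i(Y')$. Every $g$-ergodic measure on $Y$ is therefore the image
of one on $Y'$ under a power of $f$, and the two have the same rotation number.
Hence $0\in\ol\rho(G,Y')$. If two open sets meet $Y'$, then for large $n$ the
$g$-orbit of $x_n$ visits both infinitely often. So Lemma \ref{lem:chain} applies
to $Y'\subset K$.

Choose essential open annuli $K\subset V'\subset V\subset\inter\A$ such that
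$g(V')\subset V$ and $G$ has no fixed point in $\cV$. Let $\Omega$ be the
component of $\inter\cA\sm\fix(G)$ containing $\cV$. It is $G$-invariant, and its
universal cover $\til\Omega$ is a plane. Since $\cV$ is simply connected, the
covering has a section $s\colon\cV\to\til\Omega$. Since $\cV'$ is connected,
$G|_\Omega$ has a lift $\til G$ with $\til Gs=sG$ on $\cV'$. This lift preserves
orientation and has no fixed point. But Lemma \ref{lem:chain} gives a periodic
disk chain for $G$ whose disks and connecting orbits lie in $\cV'$. Its image
under $s$ is a periodic disk chain for $\til G$, contradicting Theorem
\ref{th:franks}.
\end{proof}

The rest of the section proves Boyland's theorem \cite{Boy92} inside $K$.

\begin{theorem}\label{th:monotone}
If $q\geq2$ and $K$ contains a $(p,q)$-orbit, then $K$ contains a monotone
$(p,q)$-orbit.
\end{theorem}

We need three lemmas. In all of them $q\ge2$, and $X\subset\inter\A$ is a
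$(p,q)$-orbit of an orientation-preserving homeomorphism $g$ of $\Sp^2$ fixing
$\pm\infty$.

\begin{lemma}\label{lem:dichotomy}
Either $X$ is monotone or it has a model.
\end{lemma}
\begin{proof}
In case (a) of Theorem \ref{th:NT}, uniformization turns the map into a rotation
about $\pm\infty$, so $X$ is monotone. It remains to exclude (b). The curves of
the family which separate $+\infty$ from $-\infty$ are linearly ordered, so each
is invariant, and so are its two sides. Both sides would meet the single orbit
$X$, so there are no such curves. Thus every curve bounds a disk in $\inter\A$.
An outermost such disk contains $d\geq2$ points of $X$, and its iterates are
equal or disjoint, so it has period $q/d$. Then the rotation number $p/q$ can be
written with denominator $q/d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:positive}
A model $\phi$ of $X$ has a $(p,q)$-point of positive index. The points of $X$
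have index $0$ for $\phi$.
\end{lemma}
\begin{proof}
The points $\pm\infty$ contribute at most $2$ to the sum in (P2). So some point of
$X$, and hence every point of $X$, has one prong. This proves the second
assertion.

Regard $\phi$ as a homeomorphism of a closed annulus $\A$, with lift $\Phi$, and
put $G=T^{-p}\Phi^q$. We show that $p/q$ is interior to $\ol\rho(\Phi,\A)$.
Suppose it is the left endpoint; the other case is symmetric. Choose integers $r$
and $s\geq1$ with $ps-qr=1$, and put $H=T^{-r}\Phi^s$. Then
$\ol\rho(H,\A)\subset[1/q,\infty)$. By (R2), $H$ generates a free and properly
discontinuous action on $\cA$, whose quotient is a closed annulus.

The maps $G$ and $H$ generate the same group as $T$ and $\Phi$, and $G$ fixes
$\cX$ pointwise. So $\cX$ is a single $H$-orbit, and $\inter\cA\sm\cX$ projects
to a sphere with three punctures. On it $G$ induces a homeomorphism preserving
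the orientation and each puncture, and every such homeomorphism is isotopic to
the identity. Lifting the isotopy, we find that $G$ is isotopic rel $\cX$ to a
power of $H$. This power fixes $\cX$ pointwise, so it is the identity. Hence
every path rel $\cX$ between points of $\cX$ is homotopic to its image under $G$.
Choosing endpoints with distinct projections contradicts (P3).

Thus $0$ is interior to $\ol\rho(G,\A)$. By (P1), Lemma \ref{lem:chain} applies
to $\phi^q$ with $Y=K=\A$, and the fixed points of $G$ in $\inter\cA$ are
isolated. Theorem \ref{th:franks} gives one of positive index.
\end{proof}

The last lemma is isotopy stability in the sense of Asimov--Franks \cite{AF83}
and Hall \cite{Hal91}, with the addition of item (c).

\begin{lemma}\label{lem:stable}
Let $\phi$ be a model of $X$. To each $(p,q)$-point $y\notin X$ of $\phi$ one can
associate a compact set $E(y)\subset\inter\A\sm X$ of $(p,q)$-points of $g$, open
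in $\fix(g^q)$, such that:
\begin{itemize}
\item[(a)] the sets $E(y)$ are pairwise disjoint, and the index of $g^q$ on
$E(y)$ equals the index of $y$;
\item[(b)] the $g$-orbit of each point of $E(y)$ has the braid type of the
$\phi$-orbit of $y$;
\item[(c)] if $g=f$ and $X\subset K$, then $E(y)\subset K$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(g_t)_{t\in[0,1]}$ be an isotopy rel $X^*$ from $g_0=\phi$ to $g_1=g$. Put
$M=\Sp^2\sm X^*$ and $\cF=\{(t,x)\in[0,1]\times M: g_t^q(x)=x\}$. Lift the
isotopy $(g_t^q)$ to an isotopy $(\til g_t)$ of $\til M=\HH^2$ such that
$\til g_0$ fixes a lift $\til y$ of $y$. Let $C\subset\cF$ be the projection of
$\{(t,\til x):\til g_t(\til x)=\til x\}$.

This is the Nielsen class of $(0,y)$. The Nielsen classes partition $\cF$ into
open sets, so $C$ is open and closed in $\cF$. By (P3), $(0,y)$ is its only point
with $t=0$. In particular different points $y$ have disjoint classes. Since
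$\HH^2$ also covers $\inter\cA\sm\cX$ and $y$ is a $(p,q)$-point, $x$ is a
$(p,q)$-point of $g_t$ whenever $(t,x)\in C$.

\begin{claim*}
If $(t,x)\in C$, no path rel $X$ from $x$ to $X^*$ is homotopic to its image
under $g_t^q$.
\end{claim*}
Otherwise $\til g_t$ fixes a cusp, and then so does $\til g_0$. A geodesic from
$\til y$ to this cusp projects to a path which contradicts (P3). This proves the
claim.

If $(t,x)\in\cF$ and $x$ is close enough to $X^*$, uniformly in $t$, then a short
path from $x$ to $X^*$ is homotopic to its image, by (H1). So the claim shows
that $C$ is compact. If $g=f$, $X\subset K$ and $(1,x)\in\cF$ with $x\in U_\pm$,
then a path from $x$ to $\pm\infty$ in the invariant disk $U_\pm$ is homotopic to
its image, again by (H1). So in this case $(1,x)\in C$ implies $x\in K$.

The braid type of the $g_t$-orbit of $x$ is locally constant on $C$. Indeed, two
nearby orbits both have $q$ points, and are matched by a homeomorphism close to
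the identity. After conjugating by it, the two maps are uniformly close and agree
on the orbit and at $\pm\infty$, so they are isotopic relative to these points.
Let $C'\subset C$ be the set where the braid type is that of $(0,y)$. It is
compact and open in $\cF$. By homotopy invariance of the fixed point index
\cite{Jia83}, the index of $g_t^q$ on $\{x:(t,x)\in C'\}$ does not depend on $t$.
Take $E(y)=\{x:(1,x)\in C'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:monotone}]
Suppose that no $(p,q)$-orbit in $K$ is monotone. By Lemma \ref{lem:dichotomy}
each has a model. For a model $\phi$, let $n(\phi)$ be the number of its
$(p,q)$-points of positive index, which is finite by (P1). Choose a $(p,q)$-orbit
$X\subset K$ and a model $\phi$ of $X$ with $n(\phi)$ as small as possible.

By Lemma \ref{lem:positive}, $\phi$ has a $(p,q)$-orbit $Y$, disjoint from $X$,
whose points have positive index. By Lemma \ref{lem:stable}, $f$ has a
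$(p,q)$-orbit $X'\subset K$ with the braid type of $Y$. So the $\phi$-orbit $Y$
is not monotone. It has a model $\psi$, and a conjugate of $\psi$ is a model of
$X'$. By minimality, $n(\psi)\geq n(\phi)$.

Now apply Lemma \ref{lem:stable} to the map $g=\phi$, its orbit $Y$ and the model
$\psi$. The $n(\psi)$ points of positive index of $\psi$ lie outside $Y$, by
Lemma \ref{lem:positive}. They give $n(\psi)$ disjoint sets of $(p,q)$-points of
$\phi$, all disjoint from $Y$. Each set has positive total index, so contains a
point of positive index. Counting also the points of $Y$, we get
$n(\phi)\geq n(\psi)+q$, a contradiction.
\end{proof}

\section{Limits of monotone orbits and Handel's theorem}\label{sec:limit}

The following lemma says that a monotone orbit which drifts to the left cannot
return to the right of a free disk, even for a limited time. Its point is that
the hypotheses on the disk do not involve the orbit or its period.

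\begin{lemma}\label{lem:key}
Let $X$ be a monotone $(p,q)$-orbit of $f$, and let $G=T^{-k}F^N$, where $N\geq1$
and $k/N>p/q$. Let $D\subset\inter\cA$ be an open disk disjoint from $G(D)$ and
from $T(D)$. Then there are no $x\in\cX\cap D$, $n\geq1$ and $j\geq0$ such that
$G^n(x)\in T^j(D)$.
\end{lemma}
\begin{proof}
Since $X$ is monotone, we may identify $\inter\cA$ with $\C$ in such a way that
$T$ is $z\mapsto z+1$ and $F$ is isotopic rel $\cX$ to $z\mapsto z+p/q$. Then $G$
is isotopic rel $\cX$ to $z\mapsto z-d$, where $d=k-Np/q>0$. The translations by
$1$ and by $-d$ are conformal automorphisms of $\C\sm\cX$. They are therefore
isometries of its hyperbolic metric, which is lifted from $(\C/\Z)\sm X$.

Suppose that $x$, $n$ and $j$ exist. Then
$$x'=T^{-j}G^n(x)=x-(nd+j)$$
is another point of $\cX\cap D$. Join $x$ to $x'$ by a path $\gamma\subset D$ rel
$\cX$, and let $\sigma$ be the geodesic homotopic to $\gamma$, with its endpoints
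included. The geodesics homotopic to $T(\gamma)$ and $G(\gamma)$ are $\sigma+1$
and $\sigma-d$. Since $\gamma$ is disjoint from $T(\gamma)$ and $G(\gamma)$, (H2)
shows that neither $1$ nor $d$ is a chord of $\sigma$. By Lemma \ref{lem:hopf},
neither is $nd+j$. But $nd+j$ is the difference of the endpoints of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
The set $Q$ is compact and invariant. By (R1) and (R2), it suffices to show that
every ergodic measure on $Q$ has rotation number $\alpha$. Suppose one has
rotation number $\beta>\alpha$; the case $\beta<\alpha$ follows by reflecting the
annulus. Fix a rational $k/N\in(\alpha,\beta)$, with $N\geq 1$, and put
$G=T^{-k}F^N$.

Almost every point for this measure has rotation number $\beta$ and is recurrent
under $f^N$. Let $b$ be a lift of such a point. Then $\pr_1G^n(b)\to+\infty$. In
particular $G(b)\neq b$, so a small open ball $B\subset\cA$ about $b$ is disjoint
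from $G(B)$ and $T(B)$. By recurrence, $G^n(b)\in T^j(B)$ for some $n,j\geq1$.

For large $i$, the rotation number of $X_i$ is less than $k/N$, and $X_i$ has a
point with a lift $x$ so close to $b$ that $x\in B$ and $G^n(x)\in T^j(B)$. This
contradicts Lemma \ref{lem:key} for $D=B\cap\inter\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\alpha$ be in the closure of $\rho(F,K)$, and choose $x_n\in K$ with
$\rho(F,x_n)\to\alpha$. After passing to a subsequence, $\omega_f(x_n)$ converges
to a compact invariant set $Y\subset K$. By (R3) and (R4),
$\alpha\in\ol\rho(F,Y)$. We define $Q_\alpha$ as follows.

If $\alpha=p/q$ in lowest terms, let $Q_\alpha$ be the $(p,q)$-orbit given by
Proposition \ref{pro:periodic}. It is also a $(mp,mq)$-orbit for every $m\geq1$.

If $\alpha$ is irrational and $\ol\rho(F,Y)=\{\alpha\}$, let $Q_\alpha=Y$. By
(R2), all its points have rotation number $\alpha$.

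Otherwise $\ol\rho(F,Y)$ is a nondegenerate interval, and it contains reduced
fractions $p_i/q_i\to\alpha$ with $q_i\geq2$. By Proposition \ref{pro:periodic}
and Theorem \ref{th:monotone}, $K$ contains a monotone $(p_i,q_i)$-orbit $X_i$
for each $i$. Let $Q_\alpha\subset K$ be the Hausdorff limit of a subsequence of
$(X_i)$. By Theorem \ref{th:limit}, all its points have rotation number $\alpha$.

In every case $Q_\alpha$ is nonempty, so $\alpha\in\rho(F,K)$. This proves (1)
and (3). Any ergodic measure on $Q_\alpha$ gives (2).
\end{proof}

\end{document}
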